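\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\RE}{Re}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline\partial}
\newcommand{\bb}{\mathbf b}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The Bergman kernel for an arbitrary Hermitian metric]
{The coefficients of the Bergman kernel of the Hodge-Dolbeault operator
for an arbitrary Hermitian metric}
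\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For high powers of a holomorphic line bundle with non-degenerate curvature of any
signature, we determine the second coefficient of the Bergman kernel expansion on
$(0,q)$-forms for every Hermitian metric on the base. We also compute the trace of
the third coefficient, and we express every coefficient as an explicit finite sum.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Bergman kernel of the powers of a positive line bundle has a diagonal expansion
$\sum_N\bb_Np^{n-N}$, by the work of Tian \cite{Tian}, Catlin \cite{Catlin} and
Zelditch \cite{Zelditch}. Its first coefficients were found by Z.~Lu \cite{ZLu} and
Wang \cite{Wang}, and Xu \cite{Xu} gave a formula for all of them.

If the curvature is non-degenerate with $q$ negative eigenvalues, holomorphic sections
are replaced by harmonic $(0,q)$-forms. The expansion is then due to Berman and
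Sj\"ostrand \cite{BS} and to Ma and Marinescu \cite{MM06}, and it holds for every
Hermitian metric on the base. Its second coefficient has been computed in two
situations. W.~Lu \cite[Th.\,0.3]{Lu} obtained the endomorphism $\bb_1$ when all
eigenvalues of the curvature equal $\pm2\pi$. Hsiao \cite{Hsiao} allowed arbitrary
eigenvalues and obtained the trace of $\bb_1$ for the Euclidean metric of
$\mathbb C^n$. Related terms for non-holomorphic twisting bundles appear in
\cite{PZ,WS}.

In this paper we compute the whole of $\bb_1$ with no condition on the metric. We then
compute the trace of $\bb_2$, which to our knowledge was not known for $0<q<n$ even for
the metrics of \cite{Lu}.

Let $(X,J)$ be a compact complex manifold of dimension $n$. Let $(L,h^L)$ and $(E,h^E)$
be holomorphic Hermitian bundles with Chern curvatures $R^L$ and $R^E$, where $L$ has
rank one. We assume that $\omega=\frac{\sqrt{-1}}{2\pi}R^L$ is non-degenerate with $q$
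negative eigenvalues. Let $g$ be \emph{any} $J$-invariant Riemannian metric. We denote
by $\langle\cdot,\cdot\rangle$ its $\mathbb C$-bilinear extension, by
$\Theta=g(J\cdot,\cdot)$ its K\"ahler form and by $dv_X$ its volume form.

Throughout, the indices satisfy
\[
1\leqslant i,j\leqslant q,\qquad q<k,l\leqslant n,\qquad 1\leqslant m,m',r,s\leqslant n .
\]
Put $\ep_i=-1$ and $\ep_k=1$. At each point choose an orthonormal basis $w_m$ of
$T^{(1,0)}X$ with
\[
R^L(w_m,\ov w_r)=\ep_ma_m\delta_{mr},\qquad a_m>0 .
\]
The $w_i$ and the $w_k$ span smooth subbundles $W$ and $W^\bot$. Let $I$ be the
orthogonal projection of $\Lambda^q(T^{*(0,1)}X)\otimes E$ onto
$\det(\ov W^*)\otimes E$. Set $I^\bot=1-I$ and
\[
\rho=\prod_m\frac{a_m}{2\pi},\qquad \mu=\rho\,dv_X=(-1)^q\frac{\omega^n}{n!}.
\]
Let $D_p=\sqrt2(\db+\db^*)$ act on $\Omega^{0,\bullet}(X,L^p\otimes E)$. Let $P_p$ be
the orthogonal projection onto the harmonic $(0,q)$-forms, and let $P_p(x,y)$ be its
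kernel with respect to $dv_X$.

\begin{thm}[{\cite[Th.\,1.4 and 1.7]{MM06}}]\label{tMM}
There is an expansion $P_p(x,x)\sim\sum_{N\geqslant0}\bb_N(x)p^{n-N}$ in $C^\infty(X)$,
with $\bb_0=\rho I$. It is uniform over compact smooth families of metrics.
\end{thm}

Our formulas involve two connections. The first comes from the pseudo-K\"ahler metric
$H(U,\ov V)=R^L(U,\ov V)$ on $T^{(1,0)}X$. Its Chern connection $\nabla$ is torsion free
and preserves $\mu$. Indices of tensors refer to the $H$-orthonormal basis
$\nu_m=a_m^{-1/2}w_m$. We write $R_{m\bar m'r\bar s}=H(\nabla^2(\nu_m,\ov\nu_{m'})\nu_r,\ov\nu_s)$
for the curvature, and
\begin{gather*}
\Lambda_H\alpha=\sum_m\ep_m\alpha_{m\bar m},\qquad \Delta_Hf=\Lambda_H\partial\db f,\qquad
\varkappa=\sum_{m,r}\ep_m\ep_rR_{m\bar mr\bar r},\\
\sigma=-\sum_k\log a_k,\qquad \Pi=\sum_k\nu_k\otimes\ov\nu_k .
\end{gather*}
Define a section of $\operatorname{End}(E)$ by
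\begin{equation}\label{tau}
\tau=\Lambda_HR^E+\frac{\varkappa}{2}-\Delta_H\sigma+\sum_{r,s}\nabla_r\nabla_{\bar s}\Pi^{r\bar s}.
\end{equation}

The second is the unitary connection $\nabla^B$ on
$\Lambda(T^{*(0,1)}X)\otimes L^p\otimes E$ induced by the Bismut connection of $g$ and by
the Chern connections of $\det T^{(1,0)}X$, $L$ and $E$. It preserves the degree.
Bismut's Lichnerowicz formula \cite[Th.\,2.3]{Bismut}, \cite[(1.4.29)]{MM07} states that
\begin{equation}\label{Lich}
D_p^2=(\nabla^B)^*\nabla^B+2p\,\cN+\Phi+\text{a scalar function},
\end{equation}
where
\begin{align*}
\cN&=\sum_ia_i\,i_{\ov w_i}\ov w^i\wedge+\sum_ka_k\,\ov w^k\wedge i_{\ov w_k},\\
\Phi&={}^c\Big(R^E+\tfrac12\Tr\big[R^{T^{(1,0)}X}\big]-\tfrac{\sqrt{-1}}2\partial\db\Theta\Big).
\end{align*}
Here $R^{T^{(1,0)}X}$ is the Chern curvature of $g$, and ${}^c$ is the Clifford action of
forms. The operator $\cN$ vanishes on the range of $I$ and is positive on that of $I^\bot$.

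Put $u_i=\ov w_i$ and $u_k=w_k$. Let $\bJ$ be the almost complex structure with
$\bJ u_m=\sqrt{-1}u_m$. Let $\nabla^{TX}$ be the Levi-Civita connection of $g$, and let
$e_\gamma$ be a real orthonormal frame. Define endomorphisms $C_m$, an
endomorphism-valued $1$-form $Y$ and a vector field $Z$ by
\begin{equation}\label{CYZ}
\begin{gathered}
C_m=(\cN+a_m)^{-1}(\nabla^B_{\ov u_m}I)I,\qquad
Z=\sum_\gamma\big(\nabla^{TX}_{e_\gamma}(\rho\bJ)\big)e_\gamma,\\
Y(u_m)=(\nabla^B_{u_m}I)I,\qquad Y(\ov u_m)=(\cN-a_m)C_m .
\end{gathered}
\end{equation}
The form $Y$ is smooth even where eigenvalues cross, since it is obtained by applying a
rational function to commuting smooth endomorphisms. The divergence $\dv$ of such a form
is taken with $\nabla^B$ on endomorphisms and $\nabla^{TX}$ on $T^*X$. Finally, let
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$, and let $\omega_+$ be the component of $\omega$
along $W^\bot$.

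\begin{thm}\label{t1}
For every Hermitian metric $g$,
\begin{equation}\label{b1}
\bb_1=\rho\Big(\tau I+\sum_ma_m\big(C_mC_m^*-C_m^*C_m\big)\Big)+\Xi+\Xi^*,
\end{equation}
where
\begin{equation}\label{Xi}
\Xi=(2\cN)^{-1}I^\bot\Big(\dv(\rho Y)+\sqrt{-1}\,\nabla^B_ZI-\rho\,\Phi\Big)I .
\end{equation}
The trace of $\bb_1$ over $\Lambda^q(T^{*(0,1)}X)$ is $\Tr_\Lambda\bb_1=\rho\tau$. Equivalently,
\begin{equation}\label{trb1}
\begin{split}
(-1)^q\Tr_\Lambda[\bb_1]\,dv_X={}&\Big(\frac{\sqrt{-1}}{2\pi}R^E+\frac12c_1(T^{(1,0)}X,H)-dd^c\sigma\Big)
\wedge\frac{\omega^{n-1}}{(n-1)!}\\
&-dd^c\omega_+\wedge\frac{\omega^{n-2}}{(n-2)!}.
\end{split}
\end{equation}
\end{thm}

Terms containing $\omega^{-1}$ are omitted. By \eqref{trb1}, the density
$\Tr_\Lambda[\bb_1]dv_X$ depends on $g$ only through the subbundle $W$ and the product of
the positive eigenvalues.

To describe the third coefficient, extend the $\nu_i$ and $\nu_k$ to $H$-orthonormal
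frames of $W$ and $W^\bot$. The second fundamental form of $W$ is given by the $1$-forms
$S^{ki}=H(\nabla\nu_i,\ov\nu_k)$. We write $S^{ki}_m=S^{ki}(\nu_m)$ and
$S^{ki}_{\bar m}=S^{ki}(\ov\nu_m)$, and we set
\begin{gather}
v_{\bar k}=\sum_iS^{ki}_{\bar i},\qquad v_i=\sum_kS^{ki}_k,\label{v}\\
F_+=\sum_{i,k,l}\bigg(\frac{a_k}{a_i}|S^{li}_{\bar k}|^2
-\frac{|a_kS^{li}_{\bar k}+a_lS^{ki}_{\bar l}|^2}{2a_i(a_i+a_k+a_l)}\bigg),\notag\\
F_-=\sum_{i,j,k}\bigg(\frac{a_i}{a_k}|S^{kj}_{i}|^2
-\frac{|a_iS^{kj}_{i}+a_jS^{ki}_{j}|^2}{2a_k(a_i+a_j+a_k)}\bigg),\notag\\
F=F_+-F_-+\sum_k|v_{\bar k}|^2-\sum_i|v_i|^2+\frac12\sum_{i,j}R_{i\bar ij\bar j}.\notag
\end{gather}
With $\tr$ denoting the trace over $E$, define
\begin{equation}\label{L1}
\begin{split}
\cL_1(g,h^L)={}&\rk(E)\int_X\Big(\frac\sigma2(\varkappa-\Delta_H\sigma)+\sum_k\sigma_{k\bar k}+F\Big)\mu\\
&+\int_X\Big(\sigma\tr\Lambda_HR^E-\sum_k\tr R^E_{k\bar k}\Big)\mu .
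\end{split}
\end{equation}
The Euler-Lagrange density $\delta\cL/\delta\varphi$ of such a functional is defined by
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\cL(g,e^{-\epsilon f}h^L)=\int_Xf\,\frac{\delta\cL}{\delta\varphi}
\qquad\text{for } f\in C^\infty(X,\mathbb R).
\]

\begin{thm}\label{t2}
For every Hermitian metric $g$, the full trace of $\bb_2$ is given by
\begin{equation}\label{trb2}
\begin{split}
\Tr[\bb_2]\,dv_X={}&(-1)^q\big\{\operatorname{Td}(T^{(1,0)}X,H)\operatorname{ch}(E,h^E)\big\}^{(2,2)}
\wedge\frac{\omega^{n-2}}{(n-2)!}\\
&-\Delta_H\Big(\frac{\rk(E)}6\varkappa+\frac12\tr\Lambda_HR^E\Big)\mu-\frac{\delta\cL_1}{\delta\varphi}.
\end{split}
\end{equation}
\end{thm}

Theorem \ref{t3} below expresses every endomorphism $\bb_N$ as a finite sum of products
of explicit operators on polynomials. We do not reduce this sum to tensorial form for
the trace-free part of $\bb_2$, or for $N\geqslant3$.

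The proofs avoid the general second order perturbation computation of \cite{MM06,Lu}.
The block $I^\bot\bb_1I$ is obtained from the first order term and the identity
$[D_p^2,P_p]=0$. The traces are obtained by varying the Gram determinant of the harmonic
forms first in $g$ and then in $h^L$. This determinant is the $L^2$ part of the Quillen
metric \cite{BGS}. For positive line bundles, its relation to the Bergman kernel is well
known; see Donaldson \cite{Donaldson} and Eum \cite{Eum}. Theorem \ref{t3} extends to
forms the perturbation of the Bargmann-Fock kernel that is familiar for $q=0$, see for
instance \cite{HKSX}. It is an alternative to the resolvent recursion of
\cite[Ch.\,4 and 8]{MM07}.

\section{A closed formula for all coefficients}

In this section we work in holomorphic frames. There $\db$ is undeformed, and the
geometry enters only through a multiplication operator.

\subsection{The model}
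Fix $x_0\in X$. Choose holomorphic coordinates centered at $x_0$ with
$\partial/\partial z_m=\nu_m$ at $x_0$. Choose a holomorphic frame of $L$ of squared norm
$e^{-\varphi}$, where
\[
\varphi=\varphi_0+O(|z|^3),\qquad \varphi_0=\sum_m\ep_m|z_m|^2,
\]
and a holomorphic frame of $E$ which is orthonormal at $x_0$. Let $G'(z)$ be the
endomorphism of $\mathbf E=(\Lambda^q(T^{*(0,1)}X)\otimes E)_{x_0}$ that represents the
fibre metric times $dv_X$ at $z$, relative to its value at $0$. For $t=p^{-1/2}$, expand
\[
G=e^{\varphi_0(z)-t^{-2}\varphi(tz)}G'(tz)=1-V,\qquad V=\sum_{N\geqslant1}t^NV_N(z,\ov z).
\]
The $V_N$ are polynomials. After the substitution $z\mapsto tz$, the $L^2$ product is a
constant multiple of $(G\,\cdot,\cdot)_0$. Here $(\cdot,\cdot)_0$ is defined by the fibre
metric at $x_0$ and the measure $\pi^{-n}e^{-\varphi_0}d\mathrm{Leb}$. We write $\dagger$
for adjoints with respect to $(\cdot,\cdot)_0$.

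Put $\xi_i=\ov z_i$ and $\xi_k=z_k$. On functions $f(\xi,\ov\xi)\exp(-\sum_i|z_i|^2)$ with
$f$ a polynomial, let the commuting operators
\[
y_m=\ov\xi_m-\partial_{\xi_m},\qquad \zeta_m=\xi_m-\partial_{\ov\xi_m}
\]
act on the factor $f$. Applying them to $f=1$ identifies this space of functions with
$\mathbb C[y,\zeta]$. The monomials $y^\alpha\zeta^\beta$ are orthogonal, with squared norm
$\alpha!\beta!$. Multiplication and evaluation at $z=0$ become
\begin{equation}\label{mult}
\xi_m=\zeta_m+\partial_{y_m},\qquad \ov\xi_m=y_m+\partial_{\zeta_m},\qquad
\ev(y^\alpha\zeta^\beta)=(-1)^{|\alpha|}\alpha!\,\delta_{\alpha\beta}.
\end{equation}
Thus $\ev$ is the scalar product with the formal series $\delta=\exp(-\sum_my_m\zeta_m)$.

Let $\theta^m$ be exterior multiplication by $d\ov z_m$, and let $\iota_m$ be contraction
with $\partial/\partial\ov z_m$. Then $(\theta^m)^*=a_m\iota_m$, and
\begin{equation}\label{model}
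\begin{gathered}
\db=\sum_k\theta^k\partial_{y_k}-\sum_i\theta^iy_i,\qquad
\db^\dagger=\sum_ka_k\iota_ky_k-\sum_ia_i\iota_i\partial_{y_i},\\
\Box_0=\db\,\db^\dagger+\db^\dagger\db=\sum_ma_my_m\partial_{y_m}+\cN .
\end{gathered}
\end{equation}
The operator $\Box_0$ is diagonal on monomials. Let $\cP$ be the projection onto its
kernel $\mathbb C[\zeta]\otimes I\mathbf E$. Let $\cB=\db\,\db^\dagger\Box_0^{-1}(1-\cP)$ be
the projection onto the exact forms.

\subsection{The formula}
\begin{thm}\label{t3}
We have $p^{-n}\rho(x_0)^{-1}P_p(tz,0)\sim K(z,0)$, where $K$ is the formal series
\begin{equation}\label{K}
K=\sum_{\ell\geqslant0}\ \sum_{T}T_0VT_1V\cdots VT_\ell .
\end{equation}
The inner sum runs over all $(T_0,\dots,T_\ell)\in\{\cP,\cB\}^{\ell+1}$ except
$(\cB,\dots,\cB)$. In particular, for $N\geqslant1$ and $e\in\mathbf E$,
\begin{equation}\label{bN}
\bb_N(x_0)e=\rho(x_0)\sum_{\ell=1}^{2N}\ \sum_{N_1+\dots+N_\ell=2N}\ \sum_T
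\ev\big(T_0V_{N_1}T_1\cdots V_{N_\ell}T_\ell(\delta e)\big).
\end{equation}
\end{thm}

Only finitely many terms of $\delta$ contribute to \eqref{bN}. Indeed, each product
contains $\cP$, which kills the monomials involving $y$, and the other factors change the
degree in $y$ by a bounded amount.

\begin{proof}
We use the off-diagonal form of Theorem \ref{tMM}, see \cite[Th.\,1.3 and 1.7]{MM06},
which extends \cite[Th.\,4.18$'$]{DLM}. It says that $P_p$ is $O(p^{-\infty})$ away from
the diagonal. Moreover, in geodesic coordinates and parallel frames, $p^{-n}P_p(tz,tz')$
has an expansion in $t$ whose coefficients are polynomials times the scalar model kernel.
The remainder after order $N$, together with its derivatives, is bounded by
\[
Ct^{N+1}(1+|z|+|z'|)^{M}e^{-c|z-z'|}+O(p^{-\infty}).
\]
By Taylor's formula, the expansion keeps its form in our holomorphic coordinates and
frames. The bounds allow us to differentiate and compose it term by term.

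Hence the rescaled operator $P_p$ defines a series $\mathbf P=\cP+O(t)$. Its coefficients
lie in the algebra spanned by the operators $A_1\cP A_2$, where $A_1,A_2$ are differential
operators with polynomial coefficients. By \eqref{model}, this algebra is stable under
multiplication by $\cB$. Put $K=\mathbf PG^{-1}$. As $P_p$ is the orthogonal projection
onto harmonic forms,
\[
\db K=0,\qquad \db^\dagger GK=0,\qquad K^\dagger=K,\qquad KGK=K .
\]

The first equation gives $K=\cP K+\cB K$, and the second gives $\cB K=\cB VK$. Therefore
$K=UK$ with $U=(1-\cB V)^{-1}\cP$. Taking adjoints, we get $K=UK'U^\dagger$ with
$K'=\cP K\cP=\cP+O(t)$. Since $\cP U=\cP$, the last equation gives
$K'(U^\dagger GU)K'=K'$. So $K'$ is the inverse of $U^\dagger GU$ on the range of $\cP$.

Finally, $\cB GU=0$ and $U^\dagger=\cP+U^\dagger V\cB$, whence $U^\dagger GU=\cP-\cP VU$. Thus
\begin{equation}\label{Schur}
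K=U\sum_{\ell\geqslant0}(\cP VU)^\ell\,U^\dagger .
\end{equation}
Expanding $U$ and $U^\dagger$ produces each product in \eqref{K} exactly once. At $x_0$ we
have $G=1$ and $dv_X=\rho^{-1}\pi^{-n}d\mathrm{Leb}$, which gives the normalization.
\end{proof}

\section{The first order term}

In this section we compute the block $I^\bot\bb_1I^\bot$ and the first derivative of the
Bergman kernel on the diagonal. From now on we use normal coordinates for $H$. Thus
$\varphi=\varphi_0+\varphi_4+O(|z|^5)$ with $\varphi_4$ of bidegree $(2,2)$, and the
Christoffel symbols of $\nabla$ vanish at $x_0$.

\subsection{The derivative of the kernel}
Write $M^{r\bar s}=\langle dz_r,d\ov z_s\rangle$, so that $M=\sum_mw_m\otimes\ov w_m$. At $x_0$
we have $M^{r\bar s}=a_r\delta_{rs}$ and
\begin{equation}\label{dM}
dM^{k\bar i}=(a_k+a_i)S^{ki}.
\end{equation}
The contribution of $g$ to $dG'$ at $x_0$ is
\begin{equation}\label{Gamma}
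\Gamma=\sum_{r,s}a_r^{-1}dM^{r\bar s}\,\theta^r\iota_s-\sum_ra_r^{-1}dM^{r\bar r},
\qquad\text{and}\qquad I\Gamma I=d\sigma\,I .
\end{equation}
Set $\chi^{ki}=\theta^k\iota_i$ and $S=\sum S^{ki}\chi^{ki}$, so that $(\nabla I)I=-SI$. Define
$1$-forms $c^{ki}$ by $c^{ki}_l=c^{ki}_{\bar j}=0$ and
\begin{equation}\label{c}
c^{ki}_{\bar l}=\frac{(a_l+a_i)S^{li}_{\bar k}-a_lS^{ki}_{\bar l}}{a_l+a_k+a_i},\qquad
c^{ki}_j=\frac{a_i}{a_k}\cdot\frac{a_jS^{ki}_j-(a_k+a_j)S^{kj}_i}{a_j+a_k+a_i}.
\end{equation}
Put $c=\sum c^{ki}\chi^{ki}$. Let $v$ be the $1$-form with components \eqref{v} and
$v_k=v_{\bar i}=0$, and put $\alpha=\ov v-v$. For an endomorphism-valued $1$-form we write
$c^*(U)=c(\ov U)^*$. We abbreviate $\partial/\partial\xi_m$ and $\partial/\partial\ov\xi_m$
to $[m]$ and $[\bar m]$.

\begin{prop}\label{pfirst}
We have
\begin{equation}\label{perp}
I^\bot\bb_1I^\bot=\rho\sum_mc[\bar m]\,I\,c[\bar m]^* .
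\end{equation}
Moreover, with $\nabla$ acting on the first variable, we have uniformly on $X$
\begin{equation}\label{moment}
p^{-n}(\nabla P_p)(x,x)=\rho\big(-(S+c)I+Ic^*+(\alpha-\partial\sigma)I\big)+O(p^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
Choose the frame of $E$ so that $h^E=1-d\sigma(z)+O(|z|^2)$. Then $\nabla=d-\partial\sigma$ at
$x_0$. By \eqref{dM} and \eqref{Gamma},
\[
V_1I=-\sum_{k,i}\frac{a_k+a_i}{a_k}S^{ki}(z)\chi^{ki}I,\qquad \cP V_1\cP=0 ,
\]
where $S^{ki}(z)$ is the linear function defined by $S^{ki}$ at $x_0$. For
$e\in I\mathbf E$, formula \eqref{model} gives
\begin{align*}
\cB(\chi^{ki}e)&=\frac{a_k(\chi^{ki}-y_ky_i)e}{a_k+a_i},\\
\cB(y_l\chi^{ki}e)&=\frac{a_k(y_l\chi^{ki}+y_k\chi^{li}-y_ly_ky_i)e}{a_l+a_k+a_i},\\
\cB(y_j\chi^{ki}e)&=\frac{\big((a_k+a_j)y_j\chi^{ki}-a_jy_i\chi^{kj}-a_ky_jy_ky_i\big)e}{a_j+a_k+a_i}.
\end{align*}
Let $U_1=\cB V_1\cP$ and $f\in\mathbb C[\zeta]$. Using \eqref{mult} and \eqref{c}, we obtain
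\begin{equation}\label{U1}
\begin{split}
U_1(fe)={}&-\sum_{m,k,i}\big(S^{ki}[m]\zeta_mf+S^{ki}[\bar m]\partial_{\zeta_m}f\big)(\chi^{ki}-y_ky_i)e\\
&-\sum_my_mf\,(S+c)[\bar m]e+\phi(y)fe,
\end{split}
\end{equation}
where $\phi$ is a scalar homogeneous cubic polynomial. It follows that
\[
\ev U_1(\zeta_me)=(c+v)[\bar m]e,\qquad I^\bot\ev U_1(\zeta^\beta e)=0\quad\text{if }|\beta|\neq1 .
\]
As a function of $z$, the form $U_1(e)$ has linear part $-(S+c+v)(z)e$. Here we use
\[
\zeta_my_ky_i\cdot1=\xi_m\ov\xi_k\ov\xi_i-\delta_{mk}\ov\xi_i-\delta_{mi}\ov\xi_k .
\]

By \eqref{Schur}, $K=\cP+t(U_1+U_1^\dagger)+O(t^2)$. Since $I^\bot\cP=0$, we also have
$I^\bot KI^\bot=t^2I^\bot U_1U_1^\dagger I^\bot+O(t^3)$. Summing over the orthonormal basis
$\zeta^\beta/\sqrt{\beta!}$ gives \eqref{perp}. In the same way, the linear part of
$(U_1+U_1^\dagger)(z,0)$ is $-(S+c+v)(z)I+I(c+v)^*(z)$. As $\cP(z,0)$ has no linear part,
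this proves \eqref{moment}.
\end{proof}

\subsection{Passage to the Bismut connection}
\begin{prop}\label{pB}
We have $c[\bar m]I=\sqrt{a_m}\,C_m$. Moreover, the $1$-form $\mathbf j_p=(\nabla^BP_p)(x,x)$
satisfies
\begin{equation}\label{current}
p^{-n}(\mathbf j_p-\mathbf j_p^*)=\rho(Y-Y^*)+\sqrt{-1}\,\langle Z,\cdot\rangle I+O(p^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
Write $\nabla^B=\nabla+A$. The form $A$ does not involve $L$ or $E$, so we may omit these
bundles when computing it. In coordinates, $\db=\sum\theta^s\partial_{\bar s}$ and
$\db^*=-\sum M^{r\bar m}\iota_m\partial_r$ up to order zero. Hence the coefficient of
$\partial_r$ in $\frac12D_p^2$ is $-\sum_{s,m}(\partial_{\bar s}M^{r\bar m})\theta^s\iota_m$.
In $\frac12(\nabla^B)^*\nabla^B$, the coefficient of $\partial_r$ at $x_0$ is
\[
-a_rA_{\bar r}-\frac12\sum_s\partial_{\bar s}M^{r\bar s}+\frac{a_r}2\partial_{\bar r}\log\rho ,
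\]
because $dv_X=\rho^{-1}\mu$. By \eqref{Lich} the two coefficients agree, so
\begin{equation}\label{A}
a_rA_{\bar r}=\sum_{s,m}(\partial_{\bar s}M^{r\bar m})\theta^s\iota_m
-\frac12\sum_s\partial_{\bar s}M^{r\bar s}+\frac{a_r}2\partial_{\bar r}\log\rho .
\end{equation}
Unitarity gives $A_r+A_{\bar r}^*=\sum_{s,m}a_s^{-1}(\partial_rM^{s\bar m})\theta^s\iota_m$.
Since $(\theta^i\iota_k)^*=(a_i/a_k)\chi^{ki}$, the coefficients of $\chi^{ki}$ in $A$ satisfy
\[
A^{ki}_{\bar l}=\frac{a_l+a_i}{a_l}S^{li}_{\bar k},\qquad
A^{ki}_j=\frac{a_k+a_i}{a_k}S^{ki}_j-\frac{a_i(a_k+a_j)}{a_ka_j}S^{kj}_i .
\]
Comparison with \eqref{c} yields $(a_m+a_k+a_i)c^{ki}[\bar m]=a_m(A^{ki}-S^{ki})[\bar m]$.
Now $(\nabla^BI)I=\sum(A^{ki}-S^{ki})\chi^{ki}I$, $\cN\chi^{ki}I=(a_k+a_i)\chi^{ki}I$ and
$\ov u_m=\sqrt{a_m}\,[\bar m]$. This proves the first assertion. It also shows that
$Y=(\nabla^BI)I-2cI$.

By \eqref{moment},
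\[
p^{-n}\mathbf j_p=\rho\big((\nabla^BI)I-cI+Ic^*+\kappa I\big)+O(p^{-1/2}),
\qquad \kappa I=(\alpha-\partial\sigma)I+IAI .
\]
It remains to identify $\kappa-\ov\kappa$. Since $\mathbf j_p+\mathbf j_p^*$ is the covariant
derivative of $P_p(x,x)$, we have $\kappa+\ov\kappa=d\log\rho$. Hence \eqref{A} gives
\begin{equation}\label{kappa}
a_r(\kappa-\ov\kappa)_{\bar r}=2a_r\alpha_{\bar r}-\sum_s\ep_s\partial_{\bar s}M^{r\bar s}.
\end{equation}
Let $\widehat M=\sum\ep_mw_m\otimes\ov w_m$. At $x_0$,
\[
d\widehat M^{k\bar l}=dM^{k\bar l},\qquad d\widehat M^{i\bar j}=-dM^{i\bar j},\qquad
d\widehat M^{k\bar i}=(a_k-a_i)S^{ki}.
\]
Using $\alpha_{\bar k}=-v_{\bar k}$, $\alpha_{\bar i}=\ov{v_i}$ and \eqref{dM}, we see that
the right side of \eqref{kappa} is $-\sum_s\partial_{\bar s}\widehat M^{r\bar s}$.

On the other hand, $Z/\rho$ is the divergence with respect to $\mu$, taken on the first
index, of the bivector
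\[
\sum_\gamma e_\gamma\otimes\bJ e_\gamma=\sqrt{-1}\sum_m\ep_m(\ov w_m\otimes w_m-w_m\otimes\ov w_m).
\]
So the $\partial_r$-component of $Z$ is $\sqrt{-1}\rho\sum_s\partial_{\bar s}\widehat M^{r\bar s}$.
Therefore $\rho(\kappa-\ov\kappa)$ and $\sqrt{-1}\langle Z,\cdot\rangle$ have the same
$(0,1)$-part. Both forms are imaginary, so they are equal.
\end{proof}

\section{Computation of the coefficient $\bb_1$}

In this section we prove Theorem \ref{t1}. We treat first the block $I^\bot\bb_1I$ and
then the trace.

\subsection{The off-diagonal block}
\begin{prop}\label{poff}
We have $I^\bot\bb_1I=\Xi$.
\end{prop}

\begin{proof}
Let $T$ be a smooth endomorphism of $\Lambda^q(T^{*(0,1)}X)\otimes E$. Then
$\Tr(P_p[D_p^2,T])=0$. We have
\[
[(\nabla^B)^*\nabla^B,T]=(\nabla^B)^*\circ(\nabla^BT)-\sum_\gamma(\nabla^B_{e_\gamma}T)\nabla^B_{e_\gamma}.
\]
The trace of this operator against $P_p$ is
\[
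-\int_X\sum_\gamma\Tr\big[(\mathbf j_p-\mathbf j_p^*)(e_\gamma)\nabla^B_{e_\gamma}T\big]dv_X .
\]
As $T$ is arbitrary, \eqref{Lich} yields the exact identity
\[
\dv(\mathbf j_p-\mathbf j_p^*)=[\,2p\,\cN+\Phi,\ P_p(x,x)\,].
\]
Divide by $p^n$ and let $p\to\infty$ in the sense of distributions. Since
$[\cN,\bb_0]=0$, formula \eqref{current} gives
\[
2[\cN,\bb_1]+\rho[\Phi,I]=\dv\big(\rho Y-\rho Y^*+\sqrt{-1}\langle Z,\cdot\rangle I\big).
\]
Multiply by $I^\bot$ on the left and by $I$ on the right. The term with $Y^*$ disappears,
because $Y^*=IY^*I^\bot$. What remains is \eqref{Xi}.
\end{proof}

\subsection{Variation of the metric}
A variation of $g$ changes the product of the fibre metric with $dv_X$ by a self-adjoint
endomorphism $Q$. It is given by \eqref{Gamma} with $dM$ replaced by $\dot M$. We call a
functional $\cL(g,h^L)$ a \emph{primitive} of $\bb_N$ if, for each $h^L$, any two Hermitian
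metrics can be joined by a piecewise smooth path along which
\[
\dot\cL=\int_X\Tr[\bb_NQ]\,dv_X .
\]

\begin{lemma}\label{lrec}
If $\cL$ is a primitive of $\bb_N$, then $\Tr[\bb_{N+1}]dv_X+\delta\cL/\delta\varphi$ is
independent of $g$.
\end{lemma}

\begin{proof}
Fix a basis of $H^{0,q}(X,L^p\otimes E)$ and a real function $f$. Let $\cF_p(g,\epsilon)$ be
the logarithm of the Gram determinant of the harmonic representatives of this basis, for
the metrics $g$ and $e^{-\epsilon f}h^L$ with $\epsilon$ small. The representatives depend
smoothly on the metrics. Their variations are exact, hence orthogonal to all harmonic
forms. Therefore $\dot\cF_p=\Tr(P_pQ)$ for a variation of $g$, and
$\partial_\epsilon\cF_p=-p\Tr(P_pf)$.

We compute the coefficient of $p^{n-N}$ in
\[
\cF_p(g,\epsilon)-\cF_p(g',\epsilon)-\cF_p(g,0)+\cF_p(g',0)
\]
in two ways, using the uniformity in Theorem \ref{tMM}. Integrating once in $g$ and once
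in $\epsilon$, we find that
\[
\cL(g,e^{-\epsilon f}h^L)-\cL(g,h^L)+\int_0^\epsilon\!\!\int_Xf\,
\Tr\big[\bb_{N+1}(g,e^{-\epsilon'f}h^L)\big]dv_X\,d\epsilon'
\]
takes the same value at $g$ and at $g'$. Now differentiate at $\epsilon=0$.
\end{proof}

\subsection{The trace}
\begin{prop}\label{ptr}
We have $\Tr_\Lambda\bb_1=\rho\tau$.
\end{prop}

\begin{proof}
Assume first that $E$ is the trivial Hermitian line bundle. By \eqref{Gamma},
$IQI=\dot\sigma I$. So $\cL_0=\int_X\sigma\mu$ is a primitive of $\bb_0$. Under
$h^L\mapsto e^{-\epsilon f}h^L$ we have $\dot\mu=(\Delta_Hf)\mu$ and
$\dot\sigma=-\sum_kf_{k\bar k}$. By Lemma \ref{lrec}, the function
\begin{equation}\label{const1}
\rho^{-1}\Tr\bb_1+\Delta_H\sigma-\sum_{r,s}\nabla_r\nabla_{\bar s}\Pi^{r\bar s}
\end{equation}
is independent of $g$.

To evaluate it at $x_0$, take $M^{r\bar s}=\delta_{rs}$ near $x_0$. Then $V_1=0$ and
$V_2=\varphi_4$. By \eqref{bN},
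\begin{equation}\label{lin}
\rho^{-1}\bb_1=(\cP V_2\cP+\cB V_2\cP+\cP V_2\cB)(0,0).
\end{equation}
The trace of \eqref{lin} is invariant under rotations of the coordinates. So only the
monomials in $|z_1|^2,\dots,|z_n|^2$ contribute. By \eqref{model}, for any $a_m$, any
$\alpha\neq0$ and any $e\in I\mathbf E$,
\[
I\cB(y^\alpha e)=\frac{\sum_ia_i\alpha_i}{\sum_ma_m\alpha_m}\,y^\alpha e .
\]
Also, by \eqref{mult}, $|z_m|^2\cdot1=y_m\zeta_m+1$ and
$|z_m|^4\cdot1=y_m^2\zeta_m^2+4y_m\zeta_m+2$. Hence the contributions to the trace of
\eqref{lin} are
\begin{equation}\label{table}
|z_m|^2\mapsto\ep_m,\qquad |z_m|^4\mapsto2\ep_m,\qquad
|z_m|^2|z_r|^2\mapsto\tfrac12(\ep_m+\ep_r)\quad(m\neq r).
\end{equation}
Only the last one uses $a_m=a_r$.

Put $\varphi_{mr}=\partial_m\partial_{\bar m}\partial_r\partial_{\bar r}\varphi_4=-R_{m\bar mr\bar r}$.
Then
\[
\rho^{-1}\Tr\bb_1=\frac12\sum_{k,l}\varphi_{kl}-\frac12\sum_{i,j}\varphi_{ij},\qquad
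\Delta_H\sigma=-\sum_{m,k}\ep_m\varphi_{mk}.
\]
Up to $O(|z|^3)$, first order perturbation of the eigenspaces gives
\[
\Pi^{k\bar l}=\delta_{kl}-\partial_l\partial_{\bar k}\varphi_4,\qquad
\Pi^{k\bar i}=\tfrac12\partial_i\partial_{\bar k}\varphi_4,\qquad \Pi^{i\bar j}=0 .
\]
So at $x_0$,
\begin{align*}
\sum_{r,s}\nabla_r\nabla_{\bar s}\Pi^{r\bar s}
&=\frac1{\det H}\sum_{r,s}\partial_r\partial_{\bar s}(\det H\cdot\Pi^{r\bar s})\\
&=\sum_{m,k}\ep_m\varphi_{mk}-\sum_{k,l}\varphi_{kl}+\sum_{k,i}\varphi_{ki}=0 .
\end{align*}
Therefore \eqref{const1} equals $-\frac12\sum\ep_m\ep_r\varphi_{mr}=\varkappa/2$, as required.

For general $E$ and $g$, choose a frame with $h^E=1-\sum R^E_{r\bar s}z_r\ov z_s+O(|z|^3)$.
Compared with the trivial bundle, $V_1$ is unchanged and $V_2$ gains the term
$\sum R^E_{r\bar s}z_r\ov z_s$. By \eqref{bN} and \eqref{table}, this adds
$\rho\Lambda_HR^E$ to $\Tr_\Lambda\bb_1$.
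\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Propositions \ref{pfirst} and \ref{pB} give $I^\bot\bb_1I^\bot=\rho\sum_ma_mC_mC_m^*$.
Subtracting its trace from $\rho\tau$ gives $I\bb_1I$. Since $\bb_1$ is self-adjoint,
Proposition \ref{poff} gives the two remaining blocks. This proves \eqref{b1}.

For \eqref{trb1}, note that $\alpha\wedge\omega^{n-1}/(n-1)!=(\Lambda_H\alpha')\,\omega^n/n!$
for a $(1,1)$-form $\alpha=\frac{\sqrt{-1}}{2\pi}\alpha'$. This converts the first three
terms of \eqref{tau}. For the last term, integrate by parts in the identity
\[
dd^cf\wedge\omega_+\wedge\frac{\omega^{n-2}}{(n-2)!}
=\Big((n-q)\Delta_Hf-\sum_kf_{k\bar k}\Big)\frac{\omega^n}{n!}.\qedhere
\]
\end{proof}

\section{The trace of the coefficient $\bb_2$}

In this section we show that $\cL_1$ is a primitive of $\bb_1$, and we deduce Theorem
\ref{t2}. Repeated indices are summed over their ranges.

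\subsection{A primitive of $\bb_1$}
Completing the square shows that
\begin{equation}\label{min}
\begin{split}
F_+&=\min_x\sum_{i,k,l}\Big(\frac{a_k}{a_i}|S^{li}_{\bar k}-x^{i}_{kl}|^2+\frac12|x^i_{kl}|^2\Big),\\
F_-&=\min_x\sum_{i,j,k}\Big(\frac{a_i}{a_k}|S^{kj}_{i}-x^{k}_{ij}|^2+\frac12|x^k_{ij}|^2\Big),
\end{split}
\end{equation}
where $x$ is symmetric in its lower indices. The expressions being minimized do not depend
on the choice of basis, so $F_\pm$ are smooth in the data. By \eqref{c}, the minimizers
satisfy
\begin{equation}\label{minimizer}
S^{li}_{\bar k}-x^i_{kl}=c^{ki}_{\bar l},\qquad S^{kj}_i-x^k_{ij}=-\frac{a_k}{a_i}c^{ki}_j .
\end{equation}
When we differentiate \eqref{min}, we may keep $x$ fixed at the minimizer.

\begin{prop}\label{pprim}
The functional $\cL_1$ is a primitive of $\bb_1$.
\end{prop}

\begin{proof}
Replacing each $a_m$ by $a_m^\epsilon$, $0\leqslant\epsilon\leqslant1$, with the $\nu_m$ fixed,
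joins any metric to one with $a_1=\dots=a_n=1$. Metrics of the latter kind correspond to
the splittings $W\oplus W^\bot$. Any two splittings are joined by those of a segment of
metrics. So it suffices to consider these two types of variation.

\smallskip
\emph{Step 1: variation of the eigenvalues.} Here
\[
Q=\dot\sigma+\frac{\dot a_k}{a_k}\theta^k\iota_k-\frac{\dot a_i}{a_i}\iota_i\theta^i .
\]
By \eqref{perp} and Proposition \ref{ptr},
\[
\rho^{-1}\Tr[\bb_1Q]=\dot\sigma\tr\tau+\rk(E)\sum_{m,k,i}\frac{a_k}{a_i}
\big|c^{ki}[\bar m]\big|^2\Big(\frac{\dot a_k}{a_k}-\frac{\dot a_i}{a_i}\Big).
\]
By \eqref{min} and \eqref{minimizer}, the last sum is $\dot F_+-\dot F_-$. The terms of
\eqref{L1} containing $\sigma$ have derivative $\int_X\dot\sigma\tr\tau\,\mu$, by \eqref{tau}.
The other terms are constant.

\smallskip
\emph{Step 2: variation of the splitting.} Now $a_m\equiv1$ and $\sigma=0$. The variation is
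\[
\dot\nu_i=\eta^{ki}\nu_k,\qquad \dot\nu_k=\ov{\eta^{ki}}\nu_i ,
\]
so that $Q=2(\eta^{ki}\theta^k\iota_i+\ov{\eta^{ki}}\theta^i\iota_k)$. In this step $\theta^m$ and
$\iota_m$ refer to the frame $\nu_m$. Let $f$ be the skew-Hermitian tensor with
\[
f^{k\bar i}=\eta^{ki},\qquad f^{i\bar k}=-\ov{\eta^{ki}},\qquad f^{k\bar l}=f^{i\bar j}=0 .
\]
Since $\nabla$ is torsion free, $\db=\theta^m\nabla_{\bar m}$. The anticommutator of $\db$ with
$f^{r\bar s}\iota_s\nabla_r$ is therefore
\begin{equation}\label{ward}
f^{r\bar s}\nabla_r\nabla_{\bar s}+(\nabla_{\bar m}f^{r\bar s})\theta^m\iota_s\nabla_r
-\frac p2Q-f^{r\bar s}\theta^m\iota_s\big(R^E_{r\bar m}+R^\Lambda_{r\bar m}\big),
\end{equation}
where $R^\Lambda$ is the curvature of $\nabla$ on forms. Its trace against $P_p$ vanishes,
because $\db P_p=0$ and $P_p\db=0$. We take the real part of this trace.

By the symmetries of $R$,
$\Tr_\Lambda[I\theta^m\iota_sR^\Lambda_{r\bar m}]=-R_{r\bar sj\bar j}$. This is Hermitian in
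$(r,s)$, so it does not contribute at order $p^n$. Next, \eqref{Gamma} gives
$\Gamma=2(S+S^*)$, and the operator $(\nabla_r+\Gamma_r)\circ f^{r\bar s}\nabla_{\bar s}$ is
skew-adjoint. So the first term of \eqref{ward} may be replaced by
\[
-(\nabla_rf^{r\bar s})\nabla_{\bar s}-f^{r\bar s}\Gamma_r\nabla_{\bar s}.
\]
All the operators that remain have order at most one, and \eqref{moment} applies. We obtain
\begin{equation}\label{step2}
\int_X\Tr[\bb_1Q]dv_X=2\RE\int_X\big(\rk(E)\,\mathcal T-\eta^{ki}\tr R^E_{k\bar i}\big)\mu ,
\end{equation}
where
\begin{align*}
\mathcal T={}&-(\nabla_rf^{r\bar s})\alpha_{\bar s}+(\nabla_{\bar j}f^{r\bar j})\alpha_r
+2f^{r\bar s}\Big((S+c)^{lj}_{\bar s}\,\ov{S^{lj}_{\bar r}}-S^{lj}_r\,\ov{c^{lj}_s}\Big)\\
&-(\nabla_{\bar j}f^{r\bar l})(S+c)^{lj}_r+(\nabla_{\bar l}f^{r\bar j})\,\ov{c^{lj}_{\bar r}} .
\end{align*}
The $R^E$ term in \eqref{step2} is the derivative of the last term of \eqref{L1}. It remains
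to show that $\int_X\dot F\mu=2\RE\int_X\mathcal T\mu$.

Write $\doteq$ for equality of real parts. Let $\nabla\eta$ denote the derivative for the
connections induced on $W$ and $W^\bot$. We have
\[
(\nabla f)^{k\bar i}=\nabla\eta^{ki},\qquad (\nabla f)^{i\bar k}=-\ov{\nabla\eta^{ki}},\qquad
(\nabla f)^{k\bar l}=\eta^{ki}\ov{S^{li}}-\ov{\eta^{li}}S^{ki}
\]
as $1$-forms. Since $\alpha$ is imaginary, the first two terms of $\mathcal T$ together are
$\doteq-(\nabla_{\bar l}f^{r\bar l})\alpha_r$. The term $S^{lj}_{\bar s}\ov{S^{lj}_{\bar r}}$ is
Hermitian and drops out. Hence
\begin{align*}
\mathcal T\doteq{}&-\ov{\nabla_l\eta^{li}}\,v_i-\eta^{li}\,\ov{v_i}\,\ov{v_{\bar l}}
+\ov{\eta^{ki}}S^{li}_{\bar k}\,\ov{v_{\bar l}}
-2\eta^{li}S^{kj}_{\bar i}\,\ov{c^{kj}_{\bar l}}-2\eta^{kj}S^{li}_k\,\ov{c^{li}_j}\\
&+\ov{\nabla_j\eta^{li}}\,(S+c)^{lj}_i-\eta^{kj}S^{li}_k\,\ov{S^{lj}_i}
+\ov{\eta^{li}}S^{ki}_{\bar j}S^{lj}_k+(\nabla_{\bar l}\eta^{kj})\,\ov{c^{lj}_{\bar k}} .
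\end{align*}

The $1$-form $S^{ki}$ has variation $\nabla\eta^{ki}$. Its components also vary through the
frame. By \eqref{c},
\[
c^{lj}_{\bar k}=S^{lj}_{\bar k}-2c^{kj}_{\bar l},\qquad c^{lj}_i=-S^{lj}_i-2c^{li}_j .
\]
Using \eqref{min} and \eqref{minimizer}, we get
\begin{align*}
\tfrac12\dot F_+&\doteq(\nabla_{\bar l}\eta^{kj})\,\ov{c^{lj}_{\bar k}}
+\eta^{li}S^{kj}_{\bar i}\Big(\ov{S^{lj}_{\bar k}}-2\ov{c^{kj}_{\bar l}}\Big),\\
-\tfrac12\dot F_-&\doteq\ov{\nabla_j\eta^{li}}\,c^{lj}_i
-\eta^{kj}S^{li}_k\Big(\ov{S^{lj}_i}+2\ov{c^{li}_j}\Big),\\
\tfrac12\big(v_{\bar l}\ov{v_{\bar l}}\big)^{\boldsymbol\cdot}&\doteq
\Big(\nabla_{\bar i}\eta^{li}+\ov{\eta^{ki}}S^{li}_{\bar k}\Big)\ov{v_{\bar l}},\\
-\tfrac12\big(v_i\ov{v_i}\big)^{\boldsymbol\cdot}&\doteq
-\ov{\nabla_l\eta^{li}}\,v_i-\eta^{li}\,\ov{S^{lj}_i}\,v_j,\\
\tfrac14\big(R_{i\bar ij\bar j}\big)^{\boldsymbol\cdot}&\doteq\eta^{li}R_{l\bar ij\bar j}.
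\end{align*}
Subtracting, we find
\begin{equation}\label{resid}
\begin{split}
\mathcal T-\tfrac12\dot F\doteq{}&(\nabla_j\eta^{li})\,\ov{S^{lj}_i}-(\nabla_{\bar i}\eta^{li})\,\ov{v_{\bar l}}
+\eta^{li}\Big(\ov{S^{lj}_i}\,v_j-\ov{v_{\bar l}}\,\ov{v_i}\Big)\\
&+\eta^{li}\Big(\ov{S^{ki}_{\bar j}}\;\ov{S^{lj}_k}-S^{kj}_{\bar i}\,\ov{S^{lj}_{\bar k}}-R_{l\bar ij\bar j}\Big).
\end{split}
\end{equation}
The right side of \eqref{resid} is the $\mu$-divergence of the global vector field
\[
\eta^{li}\Big(\ov{S^{lj}}(\ov\nu_i)\,\nu_j-\ov{S^{lj}}(\nu_j)\,\ov\nu_i\Big).
\]
To see this, use frames of $W$ and $W^\bot$ that are parallel at the given point for the
induced connections. There $\dv_\mu\nu_j=v_j$, and
\[
[\nu_j,\ov\nu_i]=\ov{S^{ki}_{\bar j}}\,\ov\nu_k-S^{kj}_{\bar i}\nu_k,\qquad
d\ov{S^{lj}}(\nu_j,\ov\nu_i)=-R_{l\bar ij\bar j}.
\]
The last identity is the Codazzi equation for $\nabla\nu_l=\ov{S^{lj}}\nu_j$. So \eqref{resid}
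has integral zero, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Define a function $\mathcal C$ by
\[
\mathcal C\mu=\Tr[\bb_2]dv_X+\delta\cL_1/\delta\varphi .
\]
By Lemma \ref{lrec} and Proposition \ref{pprim}, $\mathcal C$ is independent of $g$. Let
$\mathcal C'\mu$ be the sum of the first two terms on the right of \eqref{trb2}. We must show
that $\mathcal C=\mathcal C'$.

\smallskip
\emph{The case $q=0$.} We may take $a_m\equiv1$, so that $g$ is K\"ahler. By Z.~Lu
\cite{ZLu} and Wang \cite[Th.\,4.2]{Wang} (see also \cite{MM12}),
\begin{align*}
\rho^{-1}\bb_2={}&\tfrac13\Delta_H\varkappa+\tfrac12\Delta_H\Lambda_HR^E
+\tfrac1{24}\big(|R|^2-4|\mathrm{Ric}|^2+3\varkappa^2\big)\\
&+\tfrac12\big(\varkappa\Lambda_HR^E+(\Lambda_HR^E)^2-R^E_{r\bar s}R^E_{s\bar r}
-\mathrm{Ric}_{r\bar s}R^E_{s\bar r}\big).
\end{align*}
The trace of the terms without $\Delta_H$, multiplied by $\mu$, is the Chern-Weil form in
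\eqref{trb2}. In \eqref{L1} we have $F=0$. The term with $\sigma_{k\bar k}$ vanishes, and the
one with $R^E_{k\bar k}$ is topological. At our metric $\sigma=0$ and $\dot\sigma=-\Delta_Hf$.
Thus
\[
\delta\cL_1/\delta\varphi=-\Delta_H\big(\tfrac12\rk(E)\varkappa+\tr\Lambda_HR^E\big)\mu ,
\]
and $\mathcal C=\mathcal C'$.

\smallskip
\emph{Products with tori.} Multiply $X$ by an elliptic curve which carries a line bundle of
constant curvature, of either sign, and the flat metric with $a=1$. We claim that
$\mathcal C$ and $\mathcal C'$ are unchanged. This is clear for $\mathcal C'$. The Bergman
kernel of a product is the product of the kernels, and the curve has $\bb_N=0$ for
$N\geqslant1$ by \eqref{bN}. The density $\delta\cL_1/\delta\varphi$ is invariant under
translations of the curve, so it can be tested on functions pulled back from $X$. For such
variations, $\cL_1$ is simply multiplied by the $\mu$-volume of the curve. This proves the
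claim. In particular we may assume that $n-q\geqslant4$.

\smallskip
\emph{The general case.} Choose coordinates and frames at $x_0$ in which, to high order,
$\varphi-\varphi_0$ has only terms of bidegree at least $(2,2)$, and $h^E-1$ has only terms of
bidegree at least $(1,1)$. Take $M^{r\bar s}=\delta_{rs}$ near $x_0$. Give a Taylor coefficient
of degree $d$ the weight $d-2$ if it belongs to $\varphi$, and the weight $d$ if it belongs to
$h^E$.

Then $\mathcal C(x_0)-\mathcal C'(x_0)$ is a universal polynomial $\mathcal D$ of weight $4$ in
these coefficients. For $\bb_2$ this follows from \eqref{bN}. For
$\delta\cL_1/\delta\varphi$ it holds because each term contains four derivatives of $H$, $g$
and $h^E$ in total. Each coefficient has weight at least $2$, so each monomial of
$\mathcal D$ carries at most eight coordinate indices.

Arbitrary values of the coefficients occur on a product of elliptic curves. It suffices to
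modify the standard metrics in a small ball, which keeps $\omega$ non-degenerate because
$\varphi-\varphi_0=O(|z|^4)$. As $\mathcal C$ is independent of $g$, the polynomial
$\mathcal D$ is invariant under the linear changes of coordinates preserving $\varphi_0$.
Hence it is invariant under the complexification $GL_n(\mathbb C)$ of this group.

Invariance under diagonal matrices shows that each index occurs in a monomial as often
barred as unbarred. So each monomial involves at most four distinct indices. Invariance
under permutations allows us to move these indices into $\{q+1,\dots,n\}$. Therefore
$\mathcal D=0$ as soon as $\mathcal D$ vanishes on the data for which $\varphi-\varphi_0$ and
$h^E$ depend only on the $z_k$. Such data are realized on the product of a manifold with
$q=0$ and $q$ elliptic curves of negative sign. There $\mathcal D$ vanishes by the two
previous steps. \qed

\section{Compatibility with known formulas}

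In this section we check our results against the Riemann-Roch-Hirzebruch formula and
against \cite{Lu}. We end with an example.

\subsection{The Riemann-Roch-Hirzebruch formula}
The terms with $dd^c$ in \eqref{trb1} and the term with $\Delta_H$ in \eqref{trb2} are exact.
The density $\delta\cL_1/\delta\varphi$ also has integral zero, since $\cL_1$ does not change
when $h^L$ is multiplied by a constant. Hence $\int_X\Tr[\bb_1]dv_X$ and
$\int_X\Tr[\bb_2]dv_X$ are the coefficients of $p^{n-1}$ and $p^{n-2}$ in
\[
(-1)^q\int_X\operatorname{Td}(T^{(1,0)}X)\operatorname{ch}(L^p\otimes E).
\]

\subsection{The metrics of W.~Lu}
Let $a_m\equiv2\pi$. Then $\rho=1$ and $\sigma$ is constant. Also $Z=0$, since $(g,\bJ,\omega)$
is almost K\"ahler. Since $\Theta=2\omega_+-\omega$, the last term of \eqref{trb1} contains
$dd^c\omega_+=\frac12dd^c\Theta$. It corresponds to the torsion term in the trace formula of
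\cite{Lu}.

Write $(\nabla^BI)I=\beta I$, where
\[
\beta=\frac{\sqrt{-1}}2\sum_{k,i}\big\langle(\nabla^B\bJ)w_i,\ov w_k\big\rangle\,\ov w^k\wedge i_{\ov w_i}.
\]
Then $C_m=\beta(\ov u_m)I/6\pi$ and $Y(\ov u_m)=\beta(\ov u_m)I/3$. Thus
\[
I^\bot\bb_1I^\bot=\frac1{18\pi}\sum_m\beta(\ov u_m)I\beta(\ov u_m)^* .
\]
Let $\Phi_1I$ and $\Phi_2I$ be the parts of $\Phi I$ containing one and two factors $\ov w^k$.
Differentiating $\beta$ with the connections induced on $W$ and $W^\bot$ by the Bismut
connection, and with $\nabla^{TX}$ on $T^*X$, we get
\begin{align*}
\Xi={}&\frac1{8\pi}\Big(\sum_m\Big[\frac43(\nabla_{u_m}\beta)(\ov u_m)-d^\nabla\beta(u_m,\ov u_m)\Big]-\Phi_1\Big)I\\
&+\frac1{16\pi}\Big(\frac43\sum_m\beta(u_m)\beta(\ov u_m)-\Phi_2\Big)I .
\end{align*}
The coefficients of $d^\nabla\beta$ are the components $\langle R^Bw_i,\ov w_k\rangle$ of the
Bismut curvature. These are the corresponding terms of \cite[Th.\,0.3]{Lu}. For instance,
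the constants $\frac1{15}$ and $\frac1{10}$ there combine as
$\frac48\big(\frac1{15}+\frac1{10}\big)=\frac1{16}\cdot\frac43$.

\subsection{An example with non-constant eigenvalues}
Let $X$ be a product of two elliptic curves, with $R^L=-dz_1\wedge d\ov z_1+dz_2\wedge d\ov z_2$
and $E$ trivial. Take the diagonal metric with $a_1$ constant and $a_2=e^{-\psi}$, for any
real function $\psi$ on $X$. Then $S=0$, $C_m=0$ and $\sigma=\psi$. By \eqref{A}, the only
non-zero component of $Y$ is $Y(\partial_2)=(a_1/a_2)\psi_1\chi^{21}I$. The three terms in the
bracket of \eqref{Xi} contribute $\rho\chi^{21}I$ times
\[
a_1(\psi_{1\bar2}-\psi_1\psi_{\bar2}),\qquad a_1\psi_1\psi_{\bar2},\qquad a_1\psi_{1\bar2},
\]
respectively. Hence
\[
\rho^{-1}\bb_1=(\psi_{1\bar1}-\psi_{2\bar2})I
+\frac{a_1}{a_1+a_2}\Big(\psi_{1\bar2}\,\chi^{21}I+\big(\psi_{1\bar2}\,\chi^{21}I\big)^*\Big).
\]
The ratio of the eigenvalues thus enters $\rho^{-1}\bb_1$ even when $\omega$ is flat and $W$ is
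parallel.

\end{document}
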